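\documentclass[runningheads,a4paper,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mon}[1]{\langle#1\rangle}
\newcommand{\rset}[1]{[#1\rangle}
\newcommand{\unit}[1]{\mathbf{1}_{#1}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\EXPSPACE}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\PSPACE}{\textnormal{\textsc{PSpace}}}
\newcommand{\slp}{\textnormal{SLP}}
\newcommand{\pslp}{\textnormal{PSLP}}

\begin{document}

\mainmatter

\title{Structural liveness of Petri nets is EXPSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A Petri net is structurally live if it is live for at least one initial
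marking. This property is known to be decidable, but its complexity has
only been located between exponential space and Ackermannian time.
Exponential-space completeness has been established for structurally
bounded nets (Jan\v{c}ar, Leroux, and Val\r{u}\v{s}ek, 2026), with the
general case left open.

We prove that structural liveness is \EXPSPACE-complete for all Petri
nets. A structurally live net with $d$ places and arc weights at most
$m$ has a live marking with at most $(1+m)^{2^{O(d)}}$ tokens, and the
exponent $2^{O(d)}$ is optimal. For each fixed $d\geq 8$ the problem is
\PSPACE-complete when the weights are written in binary.

The upper bounds follow from a theorem on arbitrary semilinear sets: if
such a set is unreachable from some marking, then this has a certificate
in which all numbers are at most doubly exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

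Place/transition Petri nets describe concurrent systems whose resources
need not be bounded in advance, and the cost of analysing them varies
widely with the question asked. \emph{Coverability} is
\EXPSPACE-complete~\cite{Lipton,Rackoff}, while \emph{reachability} is
Ackermann-complete~\cite{LS19,CO21,Ler21}. \emph{Liveness} of a marked
net, the property that no transition can ever become disabled for good,
is interreducible with (non)reachability~\cite{Hack} and is thus
Ackermann-complete too.

In the \emph{structural} liveness problem only the net is given, and we
ask whether some initial marking makes it live. Best and
Esparza~\cite{BE16} pointed out that its decidability was open.
Jan\v{c}ar~\cite{Jan17} proved decidability, and suggested that the
problem might be easier than liveness. Jan\v{c}ar and Purser~\cite{JP19}
then showed \EXPSPACE-hardness, and the work of Jan\v{c}ar and Leroux on
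home spaces~\cite{JL24} gave an Ackermannian upper bound. The result
closest to ours is due to Jan\v{c}ar, Leroux, and
Val\r{u}\v{s}ek~\cite{JLV26}. They show that a net with $d$ places and
weights at most $m$ has a live marking bounded by
$(2+m)^{2^{\mathrm{poly}(d)}}$, provided that its reachability graph has
a live bottom strongly connected component. They deduce
\EXPSPACE-completeness for conservative nets and for structurally
bounded nets, and they leave the general case open.

We show that the problem is \EXPSPACE-complete with no restriction on
the net. Every structurally live net turns out to have a live marking
bounded by $(1+m)^{2^{O(d)}}$, where the exponent is optimal.

A marking is live when it cannot reach the set $H$ of markings with a
dead transition, and our proof uses only that $H$ is semilinear. From a
marking that avoids $H$ we first move to a marking at which some places
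are bounded and all the others can be pumped. We show that the bounded
places, however many tokens they hold, are controlled by the cycles of a
small finite graph. Then we shrink the marking twice, first on the
bounded places and then on the rest. Each time, a run from the new
marking to $H$ could be shifted by periods of $H$ so that it starts in a
marking reachable from the old one. The final marking avoids $H$ for a
reason that can be checked in exponential space. No algorithm for
reachability is used.

Several ingredients come from earlier work. Replacing reachability
between large markings by membership in a group of effects is central
to~\cite{JLV26} and to Leroux's work on mutual reachability
(see~\cite{LerMut}), which also uses Steinitz's lemma to order cycles.
The division into bounded and pumpable places is a variant of Leroux's
bottom configurations~\cite{LerProt}. We use the coverability bound of
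K\"unnemann et al.~\cite{KMSSW}, and their idea of giving the places
different thresholds. The new steps are the shrinking argument, which
needs neither boundedness nor reversibility, and the induction that
yields the exponent $2^{O(d)}$ (Prop.~\ref{prop:control}).

Section~\ref{sec:basicdef} fixes the notation, and
Section~\ref{sec:main} proves the upper bounds.
Section~\ref{sec:AddRem} adds the lower bounds for live markings and for
a fixed number of places, and some consequences for related problems.

\section{Basic definitions}\label{sec:basicdef}

We put $\Nat=\{0,1,2,\dots\}$ and $[i,j]=\{i,i{+}1,\dots,j\}$. Order and
minimum of vectors are taken component-wise, a number standing for the
respective constant vector. The \emph{norm} $\norm{v}$ is the largest
absolute value of a component of $v$, and $\unit{p}$ is the unit vector
for the component $p$. By $v|_I$ we denote the restriction of $v$ to a
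set $I$ of components, and similarly for sets of vectors. For a set $F$
of vectors, $\mon{F}$ is the monoid of all finite sums of its elements,
$\cone(F)$ is the set of their nonnegative real combinations, and
$\conv(F)$ is the convex hull. All constants hidden in the $O$-notation
are absolute.

\subsubsection*{Nets.}
A \emph{net} $N=(P,T,W)$ consists of finite sets $P$ of \emph{places}
and $T$ of \emph{transitions}, and of a weight function
$W:(P\times T)\cup(T\times P)\to\Nat$. Its \emph{markings} are the
vectors in $\Nat^P$. A transition $t$ \emph{consumes} the vector
$W(\cdot,t)$ and \emph{produces} $W(t,\cdot)$; its \emph{effect} is
$\Delta(t)=W(t,\cdot)-W(\cdot,t)$. The effect $\Delta(\sigma)$ of a
sequence $\sigma\in T^*$ is the sum of the effects of its members. The
\emph{inverse} of $t$ arises by swapping the two vectors, and the
\emph{reversed net} arises by inverting all transitions.

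For $I\subseteq P$, the net $N|_I$ has the same transitions as $N$ but
only the places in $I$. Even when $\sigma$ is performed in $N|_I$, the
symbol $\Delta(\sigma)$ denotes its full effect in $\Int^P$.

\subsubsection*{Reachability.}
A transition $t$ is \emph{enabled} at $M$ if $M\geq W(\cdot,t)$, and
then it leads to $M+\Delta(t)$. A sequence is enabled at $M$, or it is a
\emph{run} from $M$, if its transitions can be performed in turn. The
\emph{reachability set} $\rset{M}$ consists of the end markings of the
runs from $M$. By \emph{monotonicity}, a run from $M$ to $M'$ also leads
from $M+v$ to $M'+v$, for each $v\in\Nat^P$.

A vector $\kappa$ is \emph{coverable} from $M$ if $M'\geq\kappa$ for
some $M'\in\rset{M}$. A place is \emph{bounded at} $M$ if it takes
finitely many values in $\rset{M}$. We say that $M$ \emph{avoids} a set
$H\subseteq\Nat^P$ if $\rset{M}\cap H=\emptyset$.

\subsubsection*{Liveness.}
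Let $\calD(\kappa)$ be the set of markings from which $\kappa$ is not
coverable. A transition $t$ is \emph{dead} in the markings of
$\calD(W(\cdot,t))$. A set $T'\subseteq T$ is \emph{live in} $M$ if $M$
avoids the set
\[
\textstyle\calD_{T'}=\bigcup_{t\in T'}\calD(W(\cdot,t)).
\]
A marking is \emph{live} if $T$ is live in it, and a net with a live
marking is \emph{structurally live}.

\subsubsection*{Liveness decision problems.}
We consider two problems from~\cite{Jan17}, with the weights written in
binary.
\begin{itemize}
\item \emph{Structural liveness} (\slp): is a given net structurally
live?
\item \emph{Partial structural liveness} (\pslp): given a net and
$T'\subseteq T$, is $T'$ live in some marking?
\end{itemize}

\section{Structural liveness of nets is in exponential space}
\label{sec:main}

We fix a net $N=(P,T,W)$ with $d\geq1$ places and with weights at most
$m$, where $m\geq1$. Our goal is the following theorem.

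\begin{theorem}\label{th:main}
The problems \slp\ and \pslp\ are \EXPSPACE-complete; instances of size
$n$ can be decided in space $2^{O(d)}\cdot n^{O(1)}$. If $T'\subseteq T$
is live in some marking, then it is live in a marking of norm at most
$(1+m)^{2^{O(d)}}$.
\end{theorem}

The bound on markings does not by itself give an algorithm, since
liveness of a given marking is Ackermann-hard. We therefore look for
markings whose reachability sets have a simple over-approximation that
misses $\calD_{T'}$. For a marking $M$ and $Q\subseteq P$, let
$\Inv(M,Q)$ be the set of markings $z$ such that
\begin{enumerate}[(i)]
\item $z=M+\Delta(\sigma)$ for a run $\sigma$ of $N|_Q$ from $M|_Q$, and
\item some run $\rho$ of $N$ leads to $z$ from a marking $M'\geq M$ with
$M'|_Q=M|_Q$.
\end{enumerate}
Clearly $\rset{M}\subseteq\Inv(M,Q)$. We call $(M,Q)$ a
\emph{certificate for} $H$ if $\Inv(M,Q)\cap H=\emptyset$; then $M$
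avoids $H$. The pair $(M,Q)$ has \emph{norm at most} $E$ if this holds
for $M$ and for all markings reachable from $M|_Q$ in $N|_Q$.

From now on $\mu\geq 8dm$ is an integer, and
\begin{equation}\label{eq:H}
\textstyle H=\bigcup_{j=1}^{h}\,(B_j+\mon{\Pi_j}),\qquad h\geq1,
\end{equation}
is a semilinear set, where the sets $B_j,\Pi_j\subseteq\Nat^P$ of
\emph{bases} and \emph{periods} contain only vectors of norm at most
$\mu$. Note that $h$ counts the sets of periods; the number of bases
plays no role.

\begin{theorem}\label{th:cert}
If some marking avoids $H$, then there is a certificate for $H$ of norm
at most $\mu^{h^2\cdot2^{O(d)}}$.
\end{theorem}

Both theorems are proved at the end of this section. We begin with two
lemmas that collect known facts.

\begin{lemma}\label{lem:lin}
Let $e,b\geq1$, and let $F\subseteq\Int^e$ consist of vectors of norm at
most $b$.
\begin{enumerate}[(a)]
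\item Any sum $v=v_1+\dots+v_n$ of elements of $F$ can be reordered so
that, for each $i$, the $i$-th partial sum is at distance at most $2eb$
from $\frac{i}{n}v$.
\item If $v\in\mon{F}$ and $\norm{v}\leq b$, then $v$ is a sum of at
most $(7eb)^e$ elements of $F$.
\item The set $\cone(F)$ is defined by inequalities $f\cdot v\geq0$ with
integer vectors $f$ of norm at most $(eb)^e$. The cone
$\{v\mid f\cdot v\geq 0$ for all $f\in F\}$ is generated by integer
vectors of norm at most $(eb)^e$.
\item If $v\in\cone(F)\cap\Int^e$, then $nv\in\mon{F}$ for some
$n\in[1,(eb)^e]$.
\end{enumerate}
\end{lemma}

Part (a) is Steinitz's lemma~\cite{GS80}, applied to the vectors
$v_i-v/n$. Part (b) follows as in~\cite{EW20}: if a shortest sum is
ordered by (a), then its partial sums are distinct and have norm at most
$(2e+1)b$. Parts (c) and (d) are standard consequences of Cramer's rule
and Carath\'eodory's theorem~\cite{Schrijver}.

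The second lemma is Rackoff's bound in the sharp form of~\cite{KMSSW}.
We repeat their argument, since we need to treat some places as control
states.

\begin{lemma}\label{lem:cover}
Let $I\subseteq P$, $e=|P\smallsetminus I|$, $A\subseteq\Nat^I$,
$\kappa\in\Nat^P$, and let $a\geq\max\{2,m,|A|,\norm{\kappa}\}$ be an
integer. Consider the runs from a given marking whose restrictions to
$I$ stay in $A$ and which end in some $M\geq\kappa$ with
$M|_I=\kappa|_I$. If there is such a run, then there is one shorter than
$a^{4^e}$.
\end{lemma}

\begin{proof}
We use induction on $e$, for all nets with weights at most $m$. The case
$e=0$ is clear. For $e>0$, let $z_0\leq\dots\leq z_{e-1}$ be the values
of a marking outside $I$, and call the marking \emph{thin} if
$z_i<a^{4^i+1}$ for all $i$. Suppose that a run of the considered kind
visits a marking with $z_i\geq a^{4^i+1}$. We can then ignore the places
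holding $z_i,\dots,z_{e-1}$ and finish in fewer than $a^{4^i}$ steps, by
the induction hypothesis. The ignored places do not block these steps,
and they keep at least $a$ tokens.

A shortest run repeats no marking, so its length is less than
$a^{4^{e-1}}$ plus the number of thin markings. The latter is at most
$e!\cdot a^{1+e+(4^e-1)/3}$. As $e!\leq a^{e(e-1)/2}$, the sum is at
most $a^{4^e}$.
\qed
\end{proof}

\subsubsection*{Sets of ``dead'' markings need few sets of periods.}

\begin{proposition}\label{prop:dead}
For an integer $a\geq\max\{2,m,\norm{\kappa}\}$ we have
$\calD(\kappa)=\bigcup_{J\subseteq P}(B_J+\mon{\unit{p}\mid p\in J})$,
where all bases have norm at most $\theta=a^{4^d+1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover} with $I=\emptyset$, we have $M\in\calD(\kappa)$
iff $\min(M,\theta)\in\calD(\kappa)$. We let $B_J$ consist of the
elements of $\calD(\kappa)$ that equal $\theta$ on $J$ and are less than
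$\theta$ elsewhere.
\qed
\end{proof}

\subsubsection*{Components and recurrent markings.}
For $I\subseteq P$, an \emph{$I$-component} is a finite nonempty set
$G\subseteq\Nat^I$ that is the reachability set, in $N|_I$, of each of
its elements. We view $G$ as a strongly connected graph whose walks are
the runs of $N|_I$. Let $Z(G)\subseteq\Int^P$ consist of $0$ and the
effects of the simple cycles of $G$, and let $L(G)$ be the group
generated by $Z(G)$. The vectors in $Z(G)$ vanish on $I$ and have norm
at most $m|G|$. We use the following observations freely.
\begin{itemize}
\item The effect of a closed walk of length $n$ is a sum of at most $n$
elements of $Z(G)$. The effect of any walk is $a+\zeta$, where
$\norm{a}\leq m|G|$ and $\zeta\in\mon{Z(G)}$.
\item The effects of two walks with the same endpoints differ by an
element of $L(G)$, since both can be closed by the same walk.
\item At each $g\in G$ there is a \emph{tour}, a closed walk of length
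at most $|G|^2$ that visits all vertices. Any collection of simple
cycles can be inserted into it.
\item An \emph{$\ell$-loop} at $g$ is a closed walk at $g$ of length at
most $\ell$. For $\ell\geq3|G|$, the effects of $\ell$-loops at $g$
generate the group $L(G)$: we can go to a simple cycle and back, either
traversing it or not.
\end{itemize}

We call a marking $M$ \emph{recurrent} if it is coverable from every
marking in $\rset{M}$. By monotonicity, all markings in $\rset{M}$ are
then recurrent, and they have the same bounded places.

\begin{proposition}\label{prop:rec}
Every reachability set contains a recurrent marking. If $M$ is
recurrent, $Q$ is the set of places bounded at $M$, and
$R=P\smallsetminus Q$, then:
\begin{enumerate}[(a)]
\item some run $\pi$ from $M$, called a \emph{pump}, has an effect that
is zero on $Q$ and positive on each place of $R$;
\item $\rset{M}|_Q$ is a $Q$-component;
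\item if $I\subseteq Q$ and $G$ is an $I$-component containing $M|_I$,
then $\mon{Z(G)}$ contains a vector of norm at most $(\mu|G|)^{d+1}$
that is zero on $Q$ and positive on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Dickson's lemma, strictly descending chains of downward closed
subsets of $\Nat^P$ are finite. In a given reachability set we can thus
choose $M$ so that the downward closure of $\rset{M}$ is minimal. Such
$M$ is recurrent.

Let $M$ be recurrent. A run from $M$ to some $M'\geq M$ can be iterated,
so its effect on $Q$ is zero. By Lemma~\ref{lem:cover}, $M$ is coverable
from all markings in $\rset{M}$ by runs of uniformly bounded length. For
$p\in R$ we can first make $p$ sufficiently large and then cover $M$ by
such a run, ending in a marking that is at least $M+\unit{p}$.
Concatenating these runs gives (a).

The set $\rset{M}|_Q$ is finite, and each of its elements can return to
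$M|_Q$. Every run of $N|_Q$ from $M|_Q$ is enabled in $N$ after
sufficiently many repetitions of $\pi$. This gives (b).

In (c) we have $\Delta(\pi)\in\mon{Z(G)}$. Hence $\sum_{p\in R}\unit{p}$
is a sum of elements of $Z(G)$ and of vectors $-\unit{p}$ with $p\in R$.
We shorten this sum by Lemma~\ref{lem:lin}(b) and keep the terms from
$Z(G)$.
\qed
\end{proof}

\subsubsection*{Every component is controlled by a small one.}
Let $G$ be an $I$-component, $g\in G$, and $I\subseteq S\subseteq P$. We
say that $(G,g,\ell)$ \emph{controls} $S$ if $\ell\geq\max\{\mu,3|G|\}$
and each vector in $L(G)$ agrees on $S$ with a sum of effects of
$\ell$-loops at $g$. (Subtraction is not allowed here.) The sets between
$I$ and $S$ are then controlled as well.

\begin{proposition}\label{prop:loops}
For $G,g,S$ as above and $\ell\geq 1$, let $\Omega$ be the set of
vectors in $\Nat^S$ that equal $g$ on $I$ and are at least $\mu\ell$ on
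$S\smallsetminus I$.
\begin{enumerate}[(a)]
\item If a multiset of $\ell$-loops at $g$ has the total effect
$\delta$, and both $y$ and $y+\delta|_S$ are in $\Omega$, then these
loops, in some order, form a run of $N|_S$ from $y$.
\item Suppose that $(G,g,\ell)$ controls $S$ and that $\delta\in L(G)$
vanishes on $S$. Let $S\subseteq U\subseteq P$ and
$e=|U\smallsetminus I|$. Then there are sequences $u,v$ of length at
most $(\ell+\norm{\delta|_U})^{O(e^2)}$ that are enabled in $N|_S$ at
all elements of $\Omega$, have zero effect on $S$, and satisfy
$\Delta(u)-\Delta(v)=\delta$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We order the loops by Lemma~\ref{lem:lin}(a). When a loop starts,
each place in $S\smallsetminus I$ has at least
$\mu\ell-2dm\ell\geq m\ell$ tokens, which suffices.

(b) For $e=0$ we take empty sequences. Otherwise let
$b=\ell^2+\norm{\delta|_U}$. The effects of $\ell$-loops generate $L(G)$
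and vanish on $I$. Lemma~\ref{lem:lin}(b), used in dimension $e$, thus
gives multisets $\mathcal{A},\mathcal{B}$ of at most $b^{2e}$ loops
whose total effects differ by $\delta$ on $U$. These effects agree on
$S$. By control and Lemma~\ref{lem:lin}(b), they are cancelled on $S$ by
a multiset $\mathcal{C}$ of $b^{O(e^2)}$ loops. We obtain $u$ and $v$ by
applying (a) to $\mathcal{A}+\mathcal{C}$ and $\mathcal{B}+\mathcal{C}$
at the least element of $\Omega$.
\qed
\end{proof}

The next proposition makes no assumption on the size of $X$.

\begin{proposition}\label{prop:control}
For every $Q$-component $X$ there are $x\in X$, $I\subseteq Q$, and
$\ell\leq\mu^{2^{O(d)}}$ such that $X|_I$ is an $I$-component,
$(X|_I,x|_I,\ell)$ controls $Q$, $x\leq\ell$ on $I$, and $x\geq\mu\ell$
on $Q\smallsetminus I$.
\end{proposition}

\begin{proof}
We choose $x\in X$ that maximizes $\prod_{p\in Q}(2+x(p))$, and we name
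the places so that $Q=[1,q]$ and $x_1\leq\dots\leq x_q$. Writing $|_k$
for the restriction to $[1,k]$, we put
\[
\textstyle G_k=X|_k\quad\text{and}\quad
w_k=\mu\prod_{i\leq k}(2+x_i)\qquad\text{for }k\in[0,q].
\]
An index $k$ is a \emph{gap} if $k=q$ or $x_{k+1}\geq w_k^3$.

\medskip\noindent
\textbf{Claim A.} \emph{If $k$ is a gap, then $G_k$ is a
$[1,k]$-component and $3|G_k|\leq w_k^2$.}

\smallskip\noindent
Let $w=w_k/\mu$ and $A=\{y\in\Nat^k\mid\prod_i(2+y_i)\leq2w\}$. Since
$\sum_{n\geq2}n^{-2}<1$,
\[
\textstyle|A|\leq\sum_{y\in\Nat^k}4w^2\prod_i(2+y_i)^{-2}\leq4w^2.
\]
For $i>k$ we have $4mw^2\leq x_i/(2d)$. Hence a run of $N|_k$ from
$x|_k$ of length at most $|A|$ is also a run of $N|_Q$ from $x$, and it
multiplies $\prod_{i>k}(2+x_i)$ by at least $(1-\frac1{2d})^d\geq\frac12$.
By the choice of $x$, it ends in $A$. A shortest run leaving $A$ would
have length at most $|A|$, so no run of $N|_k$ from $x|_k$ leaves $A$.
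Each marking reachable from $x|_k$ is thus reachable within $|A|$ steps,
and so it belongs to $X|_k$. Finally, $X|_k$ is strongly connected
because $X$ is. This proves Claim~A.

\medskip
We call a triple $(k,r,\ell)$ \emph{good} if $k\leq r$ are gaps,
$\ell\geq w_k^2$, $x_i\geq\mu\ell$ for all $i\in[k{+}1,q]$, and
$(G_k,x|_k,\ell)$ controls $[1,r]$. For each gap $k$ the triple
$(k,k,w_k^2)$ is good. We need a good triple with $r=q$ and a small
$\ell$.

\medskip\noindent
\textbf{Claim B.} \emph{There is an absolute constant $c\geq2$ with the
following property. Let $(k,s,\ell)$ be good, let $r>s$ be a gap, and
let $e=r-k$. If $x_{s+1}\geq\ell^{c^e}$, then there is a good triple
$(i,r,\ell')$ with $i\geq k$ and $\ell'\leq\ell^{c^e}$.}

\smallskip\noindent
In the proof of this claim all effects are restricted to $[1,r]$. For
$i\in[k,r]$, let $V_i$ be the space of the vectors in the linear span of
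$L(G_k)$ that vanish on $[1,i]$. That span has a basis of at most $e$
elements of $Z(G_k)$, of norm at most $\ell^2$. By Cramer's rule, $V_i$
has a basis consisting of integer combinations of these elements, of
norm $\ell^{O(e)}$. Let $Y_i\subseteq L(G_k)$ consist of this basis and
its negatives. By Cramer's rule again, there is an integer
$\Gamma=\ell^{O(e^2)}$ such that each integer vector $z\in V_i$ is a
nonnegative combination of $Y_i$ whose coefficients sum to at most
$\Gamma\norm{z}$.

Let $\lambda=\ell^{O(e^3)}$, $\lambda\geq\mu\ell$, bound the lengths
that Prop.~\ref{prop:loops}(b) gives for $U=[1,r]$ and for vectors of
the above norm $\ell^{O(e)}$. We put
\[
K=m\lambda,\qquad\Lambda_0=K^{4^e}+\lambda,\qquad
\Lambda=m\Gamma\Lambda_0 .
\]
These numbers are independent of $i$ and are at most $\ell^{2^{O(e)}}$.
Now let $i$ be the least index in $[k,r]$ such that $i=r$ or
$x_{i+1}\geq(\Lambda w_i)^7$; it is a gap. For $j\in[k,i{-}1]$ we have
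$\Lambda w_{j+1}\leq(\Lambda w_j)^9$, and thus
$\Lambda w_i\leq(\Lambda\ell)^{9^e}$. We fix $c$ so that $\ell^{c^e}$
always bounds $\Lambda w_i^6$, and hence also $K$. If $i=r$, then
$(r,r,w_r^2)$ is the required triple. We assume $i<r$ and show that
$(i,r,\Lambda w_i^6)$ is good; only control needs a proof.

Let $Z=Z(G_i)$. Closed walks in $G_i$ are closed walks in $G_k$, so
$Z\subseteq V_i$. We first show that
\begin{equation}\label{eq:conv}
Y_i\subseteq\Lambda_0\cdot\conv(Z).
\end{equation}
For $\delta\in Y_i$ we apply Prop.~\ref{prop:loops}(b) to
$(G_k,x|_k,\ell)$ with $S=[1,\min\{i,s\}]$. We get $u,v$ of length at
most $\lambda$ such that $\Delta(u)-\Delta(v)=\delta$. Both are enabled
in $N|_r$ at $\kappa=\min(x|_r,K)$. Indeed, $\kappa$ agrees with $x$ on
$[1,k]$, it is at least $\mu\ell$ on the rest of $S$, and it equals
$K=m\lambda$ outside $S$, since $x_{s+1},x_{i+1}\geq K$.

Each vertex of $G_r$ can reach $x|_r$. By Lemma~\ref{lem:cover} for
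$N|_r$ and $A=G_k$, it can thus cover $\kappa$ within $K^{4^e}$ steps.
Consider an infinite walk in $G_r$ consisting of \emph{rounds}, each of
which covers $\kappa$ in this way and then performs $v$. As $G_r$ is
finite, some $n\geq1$ consecutive rounds form a closed walk. In each of
them we replace $v$ with $u$. The result is a closed walk in $G_i$,
because $u$ is enabled at $\kappa$ and has the same effect on $[1,i]$ as
$v$. It has the effect $n\delta$ and length at most $n\Lambda_0$. Since
$0\in Z$, this proves~\eqref{eq:conv}.

By~\eqref{eq:conv} we have $\cone(Z)=V_i$. Each $z\in Z$ thus has a
negative multiple in $\mon{Z}$, and so $\mon{Z}$ is the whole group
$L(G_i)$. Let $\tau$ be a tour of $G_i$ at $x|_i$, and let
$a=|G_i|^2\Lambda$. As $\norm{\Delta(\tau)}\leq m|G_i|^2$, the
inclusion~\eqref{eq:conv} gives $-\Delta(\tau)\in a\cdot\conv(Z)$. The
convex combination can be chosen rational. Hence, for arbitrarily large
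$n$, the vector $-n\Delta(\tau)$ is a sum of $na$ elements of $Z$. Given
any $\delta\in L(G_i)$, we choose such $n$ for which $\delta$ is a sum
of at most $n$ elements of $Z$. We distribute the simple cycles of both
sums among $n$ copies of $\tau$, at most $a+1$ to each. The resulting
loops have the total effect $\delta$, and each has length at most
$3|G_i|^3\Lambda\leq\Lambda w_i^6$. This proves Claim~B.

\medskip
Applying Claim~B at every gap would be too costly, so each application
will at least double the number of the treated places. Let
$C=(30c^2)^2$, let $j\in[0,q]$ be the largest index with
$w_j\leq\mu^{C^j}$ (the index $0$ qualifies), and put $b=\mu^{C^j}$.
Then
\begin{equation}\label{eq:growth}
w_i>b^{C^{i-j}}\quad\text{for all }i\in[j{+}1,q].
\end{equation}
If $i$ is not a gap, then $w_{i+1}\leq w_i^5$; in particular, $j$ is a
gap. By induction we show that for each gap $r\geq j$ there is a good
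triple $(k,r,\ell)$ with $k\geq j$ and $\ell\leq b^{2c^{2(r-j)}}$.

For $r=j$ we take $(j,j,w_j^2)$. Otherwise let $n=r-j$ and
$i=j+\lfloor n/2\rfloor+1\leq r$, and let $s\geq j$ be the largest gap
below $i$. The induction hypothesis gives a good triple $(k,s,\ell)$
with $k\geq j$ and $\ell\leq b^{2c^n}$. Thus $\ell^{c^{r-k}}\leq E$,
where $E=b^{2c^{2n}}$. If $x_{s+1}\geq E$, then Claim~B completes the
step. If $x_{s+1}<E$, then $w_{s+1}\leq b(E+1)^n\leq E^{3n}$. As there
is no gap strictly between $s$ and $i$, we get
\[
w_i\leq E^{3n\cdot5^n}\leq b^{(30c^2)^n}=b^{C^{n/2}},
\]
which contradicts~\eqref{eq:growth}.

For $r=q$ we obtain a good triple $(k,q,\ell)$ with
$\ell\leq\mu^{2C^q}$, and we put $I=[1,k]$.
\qed
\end{proof}

\subsubsection*{Large vectors can be shrunk.}
The next fact does not mention nets. We will apply it to monoids that
are generated by periods of $H$ together with a group $L(G)$.

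\begin{proposition}\label{prop:shrink}
Let $b\geq\mu$ and $k\geq1$, and let $F_1,\dots,F_k\subseteq\Int^P$ be
monoids generated by vectors of norm at most $b$. For each $M\in\Nat^P$
there is $y\in\Nat^P$ such that $\min(M,b)\leq y\leq M$,
$\norm{y}\leq b^{O(kd^2)}$, and for each $j$:
\begin{center}
if $y\in a+F_j$ for some $a$ with $\norm{a}\leq b$, then $M-y\in F_j$.
\end{center}
\end{proposition}

\begin{proof}
Let $b'=b^{2d}$, and let $\Phi$ be the set of integer vectors of norm at
most $b'$. Consider the cone defined by the inequalities $f\cdot v\geq0$
for all $f\in\Phi$ such that $f\cdot M\geq0$. It contains $M$, its
elements are nonnegative, and each $f\in\Phi$ is either nonnegative or
nonpositive on the whole cone. By Lemma~\ref{lem:lin}(c) and
Carath\'eodory's theorem, $M=\sum_{i=1}^d\alpha_ir_i$ for reals
$\alpha_i\geq0$ and integer vectors $r_i$ in this cone, of norm
$b^{O(d^2)}$. By Lemma~\ref{lem:lin}(d) there are $n_i\in[1,(b')^k]$
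such that $n_ir_i\in F_j$ whenever $r_i\in\cone(F_j)$.

Let $E=dbb'+1$. From each $\alpha_i$ we repeatedly subtract $n_i$, as
long as the result is at least $E$. This yields $\alpha'_i<E+n_i$. We
call $i$ \emph{reduced} if $\alpha'_i\neq\alpha_i$; then
$\alpha'_i\geq E$. The vector $y=\sum_i\alpha'_ir_i$ is integral, it has
the claimed norm, and $y\leq M$. If $y(p)<M(p)$, then $r_i(p)\geq1$ for
a reduced $i$, and so $y(p)\geq E\geq b$.

If $r_i\in\cone(F_j)$ for all reduced $i$, then $M-y\in F_j$. Otherwise
Lemma~\ref{lem:lin}(c) gives $f\in\Phi$ that is nonnegative on $F_j$ and
satisfies $f\cdot r_i\leq-1$ for a reduced $i$. Then $f$ is nonpositive
on all of $r_1,\dots,r_d$, so $f\cdot y\leq-E$. For $\norm{a}\leq b$ we
get $f\cdot(y-a)<0$, and hence $y\notin a+F_j$.
\qed
\end{proof}

\subsubsection*{The bounded places can be made small.}

\begin{proposition}\label{prop:bounded}
If some marking avoids $H$, then $H$ is avoided by a recurrent marking
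from which the bounded places never exceed $\mu^{h\cdot2^{O(d)}}$.
\end{proposition}

\begin{proof}
By Prop.~\ref{prop:rec}, some recurrent marking $M$ avoids $H$. Let $Q$
be its set of bounded places, $R=P\smallsetminus Q$, and
$X=\rset{M}|_Q$. We take $x,I,\ell$ from Prop.~\ref{prop:control}, and
put $G=X|_I$ and $L=L(G)$. Moving inside $\rset{M}$, we can assume that
$M|_Q=x$. Let $\pi$ be a pump at $M$.

\smallskip
\emph{Enlarging $H$.}
By Prop.~\ref{prop:rec}(c), some $\delta_0\in L$ of norm $\ell^{O(d)}$
is zero on $Q$ and positive on $R$. Prop.~\ref{prop:loops}(b), with
$S=Q$ and $U=P$, gives $u_0,v_0$ of length at most
$\lambda=\ell^{O(d^3)}$ such that $\Delta(u_0)-\Delta(v_0)=\delta_0$.
Both are enabled in $N$ at the marking $\kappa$ that equals $x$ on $I$,
$\mu\ell$ on $Q\smallsetminus I$, and $m\lambda$ on $R$.

After pumping we can assume that $M\geq\kappa$. Being recurrent, $M$
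then avoids $H'=H\cup\calD(\kappa)$. By Prop.~\ref{prop:dead} we can
write $H'=\bigcup_j(B_j+\mon{\Pi_j})$ with $j\in[1,h{+}2^d]$, with bases
of norm $\mu^{2^{O(d)}}$ and periods of norm at most $\mu$.

\smallskip
\emph{Shrinking $M$.}
We choose $b=\mu^{2^{O(d)}}$ so that $b\geq\mu\ell$,
$b\geq\norm{\kappa}$, and $b\geq\norm{\beta}+m\ell$ for all bases
$\beta$ of $H'$. We apply Prop.~\ref{prop:shrink} to $M$ and the monoids
$F_j=\mon{\Pi_j}+L$. This gives $y$ such that $\kappa\leq y\leq M$ and
$\norm{y}\leq\mu^{h\cdot2^{O(d)}}$; in particular $y|_I=x|_I$. Let
$J=\{j\mid M-y\in F_j\}$. For each $j\in J$ we fix
$\xi_j\in\mon{\Pi_j}$ and $\delta_j\in L$ such that
\[
y+\xi_j=M+\delta_j.
\]
We claim that there is a nonnegative $\eta\in L$, vanishing on $Q$, such
that
\begin{equation}\label{eq:eta}
y+\eta+\xi_j\in\rset{M}\quad\text{for all }j\in J.
\end{equation}
Both $M$ and $M+\delta_j$ are at least $\kappa$. By control and
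Prop.~\ref{prop:loops}(a), some run $\sigma_j$ of $N|_Q$ leads from $x$
to $x+\delta_j|_Q$. The vector $\delta_j-\Delta(\sigma_j)\in L$ vanishes
on $Q$. By Prop.~\ref{prop:loops}(b) it equals
$\Delta(u_j)-\Delta(v_j)$, where $u_j,v_j$ are runs of $N|_Q$ from $x$
to $x$. We put
\[
\textstyle\eta=n\Delta(\pi)+\sum_{i\in J}\Delta(v_i).
\]
For a sufficiently large $n$ we have $\eta\geq0$, and for each $j\in J$
the following sequence is enabled at $M$: first $\pi^n$, then all $v_i$
with $i\in J\smallsetminus\{j\}$, then $u_j\sigma_j$. Its effect is
$\eta+\delta_j$, which proves~\eqref{eq:eta}.

\smallskip
\emph{The marking $y+\eta$ avoids $H'$.}
Suppose that a run leads from $y+\eta$ to $z=\beta+\xi$, where
$\beta\in B_j$ and $\xi\in\mon{\Pi_j}$. It is a walk in $G$, so its
effect belongs to $a+L$ for some $a$ with $\norm{a}\leq m\ell$. Hence
$y\in(\beta-a)+F_j$, and the choice of $y$ gives $j\in J$. By
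monotonicity, the same run leads from $y+\eta+\xi_j$ to $z+\xi_j\in H'$.
In view of~\eqref{eq:eta}, this contradicts that $M$ avoids $H'$.

\smallskip
\emph{The places in $Q$ stay small.}
The group $L|_Q$ contains no nonzero nonnegative vector. Otherwise, by
control and Prop.~\ref{prop:loops}(a), we could add this vector to $x$
arbitrarily often inside the finite set $X$. Hence the vectors $v\geq-1$
in the linear span of $L|_Q$ form a bounded rational polyhedron. By
Lemma~\ref{lem:lin}(c) and Cramer's rule, its vertices have norm
$\ell^{O(d^2)}$.

Each $z\in\rset{y+\eta}$ has the form $y+a+\delta$, where
$\norm{a}\leq m\ell$ and $\delta\in L$. Since
$\delta\geq-(\norm{y}+m\ell)$, scaling the polyhedron gives
\[
\norm{z|_Q}\leq(\norm{y}+m\ell)\cdot\ell^{O(d^2)}
\leq\mu^{h\cdot2^{O(d)}}.
\]

\emph{The places in $R$ stay unbounded.}
Let $M'\in\rset{y+\eta}$ be recurrent. It avoids $\calD(\kappa)$, so
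after a further run we can assume that $M'\geq\kappa$. By recurrence,
there is $\rho$ such that $v_0\rho$ is a run from $M'$ with a
nonnegative effect. Then $u_0\rho$ is also a run from $M'$, and its
effect is at least $\delta_0$. Thus the places bounded at $M'$ are
precisely those in $Q$, and $M'$ is the required marking.
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:cert}} (small certificates).

Let $M$ be the marking from Prop.~\ref{prop:bounded}, let $Q$ be its set
of bounded places, and put $R=P\smallsetminus Q$, $X=\rset{M}|_Q$,
$g=M|_Q$, $Z=Z(X)$, $L=L(X)$. We fix $\nu=\mu^{h\cdot2^{O(d)}}$ that
bounds $\mu$, $|X|$, and the norms of the elements of $X$. In this
proof, a number or a vector is \emph{small} if it is bounded by
$\nu^{\mathrm{poly}(d)}$, for a fixed polynomial at each use. The set
$Z$ has a small number of elements, and they are small.

Let $\tau$ be a tour of $X$ at $g$. By Prop.~\ref{prop:rec}(c), some
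small $\zeta_0\in\mon{Z}$ is positive on $R$. For a suitable small
$n_0\in\Nat$, the small vector
\[
\textstyle\gamma=\Delta(\tau)+\sum_{\zeta\in Z}\zeta+n_0\zeta_0
\]
is thus nonnegative; it belongs to $\mon{Z}$ and vanishes on $Q$.
Referring to~\eqref{eq:H}, we put $C_j=\cone(\Pi_j\cup-Z)$, and we call
$j\in[1,h]$ \emph{essential} if $\gamma\in C_j$. Essential indices will
be handled by shrinking, and the others by moving in the direction
$\gamma$.

Let $j$ be essential. By Lemma~\ref{lem:lin}(d) and (b), there is a
small $\xi_j\in\mon{\Pi_j}$ of the form $n_j\gamma+\zeta_j$, where
$n_j\geq1$ and $\zeta_j\in\mon{Z}$. For each $\zeta\in Z$, both vectors
$\xi_j\pm\zeta-\Delta(\tau)$ are small and belong to $\mon{Z}$, by the
definition of $\gamma$. By Lemma~\ref{lem:lin}(b), each is the effect of
a small number of simple cycles, which we can insert into $\tau$. Hence
there is a small $\ell\geq1$ such that $\xi_j\pm\zeta$ are effects of
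$\ell$-loops at $g$, for all essential $j$ and all $\zeta\in Z$.

Let $\Omega$ be the set of markings that equal $g$ on $Q$ and are at
least $\mu\ell$ on $R$. Each $\xi_j$ is nonnegative and vanishes on $Q$,
so Prop.~\ref{prop:loops}(a) yields, for every essential $j$:
\begin{equation}\label{eq:move}
\text{if }y_1,y_2\in\Omega\text{ and }y_2-y_1\in L,\text{ then }
y_2+k\xi_j\in\rset{y_1}\text{ for some }k\in\Nat.
\end{equation}

After pumping we can assume that $M\in\Omega$. We apply
Prop.~\ref{prop:shrink} to $M$ and the monoids $F_j=\mon{\Pi_j}+L$, with
$b=\mu\ell+2\nu^2$. This gives $y\in\Omega$ of norm $b^{O(hd^2)}$. For
each inessential $j$, Lemma~\ref{lem:lin}(c) gives a small integer
vector $f_j$ that is nonnegative on $C_j$ and satisfies
$f_j\cdot\gamma\leq-1$. Let $n$ be the least positive integer exceeding
all the numbers $d\norm{f_j}(\norm{y}+b)$, and put
\[
M^*=y+n\gamma\in\Omega.
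\]
The pair $(M^*,Q)$ has norm at most
$\nu^{h\cdot\mathrm{poly}(d)}=\mu^{h^2\cdot2^{O(d)}}$. We show that it
is a certificate.

Suppose that $\Inv(M^*,Q)$ contains $z=\beta+\xi$, where $\beta\in B_j$
and $\xi\in\mon{\Pi_j}$. By~(i) we have $z=M^*+\Delta(\sigma)$ for a
walk $\sigma$ in $X$ from $g$. We write $\Delta(\sigma)=a+\zeta$ with
$\norm{a}\leq m\nu$ and $\zeta\in\mon{Z}$. Then
\[
n\gamma+y-(\beta-a)=\xi-\zeta\in C_j,\qquad\norm{\beta-a}\leq b.
\]
If $j$ were inessential, $f_j$ would be negative on the left-hand side.
So $j$ is essential. The same equation shows that $y\in(\beta-a)+F_j$,
and therefore $M-y\in F_j$. Thus $y+\xi'\in M+L$ for some
$\xi'\in\mon{\Pi_j}$, and this $\xi'$ vanishes on $Q$.

By (ii), a run $\rho$ leads to $z$ from some $M'\in\Omega$. The walks
$\sigma$ and $\rho$ have the same endpoints in $X$, so
$M'\in M^*+L=y+L$. Hence $M'+\xi'$ belongs both to $\Omega$ and to
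$M+L$. By~\eqref{eq:move}, some marking $M'+\xi'+k\xi_j$ is reachable
from $M$. From there $\rho$ leads to $z+\xi'+k\xi_j\in H$, which
contradicts that $M$ avoids $H$.
\qed

\subsubsection*{Certificates can be checked by short runs.}

\begin{proposition}\label{prop:check}
Let $(M,Q)$ have norm at most $E$, where $E\geq\mu$. If $\Inv(M,Q)$
intersects $H$, then some $z\in H$ satisfies \textup{(i)} and
\textup{(ii)} with $\sigma$ and $\rho$ of length $E^{2^{O(d)}}$.
\end{proposition}

\begin{proof}
Let $A$ be the reachability set of $M|_Q$ in $N|_Q$, and let
$a=(E+1)^d\geq|A|$. Suppose that $z\in\beta+\mon{\Pi_j}$, where
$\beta\in B_j$, satisfies (i) and (ii). By Lemma~\ref{lem:cover} for the
reversed net, with $I=Q$ and $\kappa=M$, we can assume that $\rho$ is
shorter than $a^{4^d}$. Put $z_0=\min(z,a^{4^d+1})$; it agrees with $z$
on $Q$. Every $z'\geq z_0$ with $z'|_Q=z_0|_Q$ satisfies (ii) with the
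same $\rho$.

We cut $\sigma$ at the first visits of the vertices of $A$, and remove
simple cycles from the pieces. This leaves a walk $\sigma_0$ of length
at most $|A|^2$ with the same endpoints and the same set of visited
vertices. Let $Z'$ be the set of effects of the removed cycles. The
system
\[
\zeta-\xi=\beta-M-\Delta(\sigma_0),\qquad\xi-s=z_0-\beta
\]
has a solution with $\zeta\in\mon{Z'}$, $\xi\in\mon{\Pi_j}$, and
$s\in\mon{\unit{p}\mid p\notin Q}$. This is a membership in a monoid in
dimension $2d$. By Lemma~\ref{lem:lin}(b), there is a solution in which
$\zeta$ is a sum of $E^{2^{O(d)}}$ elements of $Z'$. Inserting the
respective cycles into $\sigma_0$ gives a short witness of (i) for
$z'=\beta+\xi=z_0+s$, and $\rho$ witnesses (ii).
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:main}} (complexity of \slp\ and
\pslp).

The problem \slp\ is \EXPSPACE-hard by~\cite{JP19}, and it is a special
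case of \pslp. Let us consider an instance $N,T'$ of \pslp. By
Prop.~\ref{prop:dead}, the set $H=\calD_{T'}$ has the form~\eqref{eq:H}
with $h=2^d$ and $\mu=(8dm)^{4^d+1}$. By Theorem~\ref{th:cert}, the set
$T'$ is live in some marking iff there is a certificate for $H$ of norm
at most $E$, for a bound $E=(1+m)^{2^{O(d)}}$. This proves the claim on
markings.

The algorithm goes through all pairs $(M,Q)$ with $\norm{M}\leq E$, and
it accepts if some pair passes the following two tests.
\begin{enumerate}
\item No marking of norm greater than $E$ is reachable from $M|_Q$ in
$N|_Q$.
\item No $z\in H$ satisfies (i) and (ii) with sequences of the length
given by Prop.~\ref{prop:check}.
\end{enumerate}
A failure of either test can be detected nondeterministically, by
guessing transitions one at a time and performing $\rho$ backwards from
$z$. This needs a step counter and a few vectors, whose components have
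$2^{O(d)}\log(1+m)$ bits. The description~\eqref{eq:H} is never
constructed: we decide whether $z\in\calD_{T'}$ by coverability queries,
using Lemma~\ref{lem:cover}. Applying Savitch's theorem first to these
queries and then to the tests, we get a deterministic algorithm working
in space $2^{O(d)}\cdot n^{O(1)}$.
\qed

\section{Additional remarks}\label{sec:AddRem}

\subsubsection*{The bound on live markings is optimal.}
We call a net \emph{symmetric} if it contains the inverse of each of its
transitions. Such nets underlie the hardness proofs
in~\cite{JP19,JLV26}, and we use them in the same spirit.

Let $N$ be symmetric, with weights at most $m\geq 1$, and let $M_0,M_1$
be markings such that no marking strictly greater than $M_0$ is
reachable from $M_0$. The net $N^+$ arises by adding
\begin{itemize}
\item for each place $p$, a \emph{cleaning} transition that consumes
$M_0+\unit{p}$ and produces $M_0$;
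\item a \emph{restart} transition that consumes $M_1$ and produces
$M_0+(m,\dots,m)$.
\end{itemize}
Any run of $N^+$ that starts in $M_0$, or contains a new transition, can
be prolonged to end in $M_0$: we undo its final segment of old
transitions, and then we clean. In a run from $M_0$, the first new
transition can only be the restart. After the restart, all old and all
cleaning transitions are enabled. Therefore
\begin{equation}\label{eq:gadget}
N^+\text{ is structurally live iff }M_1
\text{ is coverable from }M_0\text{ in }N.
\end{equation}

\begin{proposition}\label{prop:lower}
For each $n$ there is a structurally live net with $O(n)$ places and
weights $O(1)$ whose live markings all have at least $2^{2^n}$ tokens.
\end{proposition}

\begin{proof}
Mayr and Meyer~\cite{MM82} construct, in terms of commutative
semigroups, a symmetric net $N$ with $O(n)$ places, weights $O(1)$, and
distinct places $s,f,c,b$ with the following property. Precisely two
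markings reachable from $M_0=\unit{s}+\unit{c}$ have a token in $s$ or
$f$, namely $M_0$ and $\unit{f}+\unit{c}+2^{2^n}\unit{b}$.

We take $N^+$ for $M_1=\unit{f}$, and add a place $\bar b$ that supplies
each increase of $b$ and receives each decrease of $b$. Then
$M(b)+M(\bar b)$ is invariant, and the above undoing and cleaning remain
possible. Hence $M_0$ with sufficiently many tokens in $\bar b$ is live.
Conversely, a live marking $M$ can perform the restart and then reach
$M_0$ with $M(b)+M(\bar b)$ tokens in $\bar b$. From there it must be
able to mark $f$ by old transitions only, so
$M(b)+M(\bar b)\geq2^{2^n}$.
\qed
\end{proof}

Thus the exponent $2^{O(d)}$ in the bound on markings in
Theorem~\ref{th:main} cannot be replaced with $2^{o(d)}$.

\subsubsection*{Nets with a fixed number of places.}

\begin{proposition}
For each fixed $d\geq8$, the problems \slp\ and \pslp\ for nets with $d$
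places are \PSPACE-complete.
\end{proposition}

\begin{proof}
The upper bound follows from Theorem~\ref{th:main}. By the standard
simulation of a tape with counters~\cite{FMR68}, acceptance is
\PSPACE-hard for deterministic three-counter machines whose counters are
bounded by a number $K$ given in binary. We assume that the accepting
state has no instruction.

We encode a state $i\in[0,k]$ by two places holding $(i,k-i)$, and a
counter value $v$ by two places holding $(v,K-v)$. Each branch of each
instruction becomes a transition; a zero test consumes and returns $K$
tokens in the second place of its counter. We add the inverses of all
transitions. The four sums are invariant, so from the encoding $M_0$ of
the initial configuration we reach only encodings of configurations, and
none of them is strictly greater than $M_0$.

By determinism, the set of configurations from which the machine accepts
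is closed under steps in both directions. Hence the machine accepts iff
the encoding $M_1$ of the accepting state (with zeros in the counter
places) is coverable from $M_0$. We apply~\eqref{eq:gadget}, adding
isolated places if $d>8$.
\qed
\end{proof}

\subsubsection*{Deadlocks, home spaces, and universality.}
Theorem~\ref{th:cert} and Prop.~\ref{prop:check} apply to other sets $H$
too. Whether a marking $M$ enables no transition depends only on
$\min(M,m)$. The set of deadlocks thus has the form~\eqref{eq:H} with
$h=2^d$, and the existence of a deadlock-free marking is in \EXPSPACE.

If $H$ is given by bases and periods in binary, we can test membership
in $H$ by nondeterministically subtracting periods. Our algorithm then
decides in exponential space whether $H$ is reachable from all markings,
that is, whether it is a \emph{home space} for $\Nat^P$. In contrast,
deciding whether $H$ is a home space for one given marking is
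Ackermann-complete~\cite{JL24}.

By reversing the net, we can also decide in exponential space whether
every marking is reachable from a given semilinear set; it is this
question to which structural liveness is reduced in~\cite{Jan17}. Both
problems are \EXPSPACE-complete, by the following reduction from
coverability. We add an initially empty place that can be marked once
the target is covered, and that allows us to add and remove tokens in
all places, including itself. All markings are then reachable iff the
target is coverable.

\subsubsection*{Open questions.}
For nets with at most seven places we have shown only the \PSPACE\ upper
bound. We also do not know the best dependence on $h$ in
Theorem~\ref{th:cert}; the factor $h^2$ comes from the two uses of
Prop.~\ref{prop:shrink}.

\end{document}
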